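\documentclass[aps,prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Universal geometric realization of non-abelian gauge fields:\\
exact links from identical wells in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every static U($N$) gauge field on the square lattice can be emulated
by identical single-level sites in a plane, with their positions as the only design
variables. Couplings between all pairs of sites are retained, and the result also
holds for the continuum Schr\"odinger equation with copies of one radial well.
Small displacements of a fixed crystal produce an isolated band that carries the
prescribed field and its time-reversed partner. For finite samples the emulation is
exact. For the infinite lattice, periodic or not, all hopping matrices up to a
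chosen range $R$ are exact and the remainder has norm at most $e^{-R}$. The cell
contains $O(N^2R^2)$ sites and the energy scale is polynomial in $1/(NR)$, so the
cost is polylogarithmic in the error. For exponential couplings we also prove that
no periodic array can remove the remainder, and that order $N^2$ sites per cell are
necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lattice gauge field assigns a unitary matrix to each link, and the Peierls
substitution uses that matrix as a hopping amplitude. An array of identical
resonators seems to offer much less. Its couplings are real, have one sign and are
fixed by distance. They cannot be switched off or routed over one another. This
paper shows that such arrays nevertheless produce every static lattice gauge field.

The all-geometric approach is due to Hern\'andez-Espinosa and Sadurn\'i \cite{HS},
following work on the inverse design of chains \cite{RS}. They obtained Harper's
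Hamiltonian from rotating dimers by keeping nearest neighbors, expanding in the
dimer size and dropping the coupling between two bands. Their critical butterfly
uses a spacing equal to the evanescence length, where the omitted second-neighbor
couplings are smaller by a factor of only about $e$. In their SU(2) and SU(3)
examples the geometry is chosen first and its effects are then computed. The
inverse problem, in which the links are prescribed, was not solved.

Other schemes use additional resources; see Ref.~\cite{Yang} for a review. Discrete
gauge groups can be encoded in the wiring of a graph with real hoppings
\cite{Marciani,Guba}. The most general result we know is that of Dai \emph{et al.}\
\cite{Dai}, who realize any O($N$) field as an exact isolated block with $3N$ sites
per cell. There the positive couplings are set individually, cross each other, and
vanish where they are not wanted. None of these freedoms is available when
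couplings are determined by distance in a plane. Milton and Seppecher \cite{MS}
realize prescribed response matrices by planar networks, but with adjustable
components and at a single frequency. Rigorous tight-binding reductions
\cite{Carlsson,FLW,SW} treat the direct problem, in which the positions are given.

Here the inverse problem is solved with positions alone. Three ideas are borrowed.
Gapped mediators generate effective couplings, as in perturbative gadgets
\cite{OT,CMP} and in sign control by auxiliary sites \cite{Keil}. Two signals cross
in a plane by being added and then subtracted \cite{McColl}. A fixed-point argument
turns an approximate inverse spectral construction into an exact one, as in the
work of Colin de Verdi\`ere \cite{CdV}. The new element is an explicit crystal in
which each matrix element up to range $R$ has its own movable site, with estimates
that are uniform in the volume and polynomial in $R$. Standard gadgets need energy
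ratios polynomial in the inverse error. Harley and Christandl \cite{HC} reach
polylogarithmic ratios for observables of non-critical many-body systems by
extrapolation. In our one-body setting this scaling holds for the Hamiltonian
itself, in operator norm.

The paper is organized as follows. Section \ref{results} states the theorem and its
consequences. Section \ref{crossbar} constructs the crystal, and Sec.~\ref{proof}
proves the theorem. Section \ref{limits} establishes two limits on geometric
emulation. The continuum estimates are in the Appendix.

\section{Presentation of results}\label{results}

Let $X$ be a set of sites in the plane. We treat two models. The first is the
tight-binding model with the coupling law of Ref.~\cite{HS} and no truncation:
\begin{equation}\label{TB}
H=E_0+\sum_{x\neq y}\Delta(|x-y|)\,|x\rangle\langle y|,\qquad
\Delta(r)=\Delta_0e^{-r/\lambda},\quad \Delta_0>0 .
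\end{equation}
The second is the Schr\"odinger operator
\begin{equation}\label{cont}
H=-\nabla^2+\sum_{x\in X}v(\mathbf r-x)\quad\text{on }L^2(\mathbb R^2).
\end{equation}
Here $v$ is any fixed real, bounded, radial, compactly supported well with a
normalized ground state $\varphi$ of energy $E_0=-\lambda^{-2}<0$. Outside the well
$\varphi=c_\varphi K_0(r/\lambda)$, and for this model we set
$\Delta(r)=2\pi c_\varphi^2K_0(r/\lambda)$. The letter $C$ denotes constants that
depend only on the model.

The target has $M$ components at each point of a finite or infinite set
$\Omega\subset\mathbb Z^2$. Given an integer $R\geq1$, we call a real symmetric
matrix $T$ \emph{admissible} if
\begin{equation}\label{adm}
|T_{n\alpha,m\beta}|\leq e^{1-|n-m|_1},\qquad
T_{n\alpha,m\beta}=0\ \text{ for }|n-m|_\infty>R .
\end{equation}
Every bounded real symmetric matrix of range $R$ becomes admissible after
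rescaling. In terms of a grid spacing $\ell$, define
\begin{equation}\label{par}
Q=M(2R^2+2R+1),\qquad \theta=e^{-1/[2M(R+1)]},\qquad
t=\frac{\Delta(\sqrt5\,\ell/2)^2}{10\,\Delta(\ell)} .
\end{equation}
Locality is measured by the norm
\begin{equation}\label{norm}
\|O\|_*=\sup_f\|e^{f}Oe^{-f}\|,
\end{equation}
where $f$ runs over bounded real functions with
$|f(\mathbf r)-f(\mathbf r')|\leq|\ln\theta|\,|\mathbf r-\mathbf r'|_1/(16\ell)$.
On site amplitudes, $f$ is evaluated at the undisplaced position of the site. A
bound on this norm expresses exponential decay over the length
$16\ell/|\ln\theta|$, which will be about one cell.

\begin{theorem}\label{main}
In either model there is a length $\ell_0$ with the following property. Let $M$,
$R$ and $\Omega$ be arbitrary, and take
\begin{equation}\label{ell}
\ell\geq\ell_*=\ell_0+34\lambda\ln Q,\qquad
\delta=\tfrac1{10}e^{-(\ell-\ell_*)/(9\lambda)} .
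\end{equation}
There is a reference array with at most $120MQ$ sites per point of $\Omega$,
including one terminal site for each pair $(n,\alpha)$. For every admissible $T$,
its sites can be displaced by at most $\lambda/2$ so that the following hold.

(a) With $\Gamma=\Delta(\ell)/(CQ^2)$, the spectrum of $H$ splits into a band in
$|E-E_0|\leq\delta\Gamma$ and a part in $|E-E_0|\geq\Gamma$.

(b) There is a unitary map $W$ from the target space onto the spectral subspace of
the band such that
\begin{equation}\label{eff}
W^\dagger HW=E_0+t\,(T+Z),\qquad
Z_{n\alpha,m\beta}=0\ \text{ for }|n-m|_\infty\leq R,\qquad
\|Z\|\leq\delta e^{-R}.
\end{equation}
In particular, $Z=0$ when $\Omega$ is finite and $R$ is at least its diameter.

(c) $\|W-W_{\rm bare}\|_*\leq\delta$, where $W_{\rm bare}$ sends $|n,\alpha\rangle$
to the isolated orbital of its terminal.

(d) If $\Omega=\mathbb Z^2$ and $T$ is periodic, the array and $W$ can be chosen
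with the same period.
\end{theorem}

By (c), the columns of $W$ are exponentially localized Wannier functions. The
theorem therefore reproduces wave functions and dynamics as well as spectra.

\textsc{Peierls substitution for} U($N$). For arbitrary links $U_{n,j}\in{\rm U}(N)$, put
\begin{equation}\label{peierls}
H_U=\sum_{n}\sum_{j=1,2}|n+e_j\rangle\langle n|\otimes U_{n,j}+{\rm h.c.},\qquad
T_U=\begin{pmatrix}{\rm Re}\,H_U&-{\rm Im}\,H_U\\
{\rm Im}\,H_U&{\rm Re}\,H_U\end{pmatrix}.
\end{equation}
The matrix $T_U$ is admissible with $M=2N$ for every $R$. A fixed on-site change of
basis turns it into $H_U\oplus H_{\bar U}$. The conjugate copy reflects
time-reversal symmetry, since $H$ is real. For SU(2) we have
$\bar U=\sigma_2U\sigma_2$, so both copies carry the same field.

Theorem \ref{main} thus realizes every link exactly, and with it every Wilson loop.
To reach an error $\varepsilon<1$ on the infinite lattice, choose
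$R=\lceil\ln(1/\varepsilon)\rceil$ and $\ell=\ell_*$. There are then at most
$2400N^2R^2$ sites per cell. Moreover $t\geq Q^{-43}/C$, because
$34(\sqrt5-1)<43$. By Duhamel's formula, the emulated and target evolutions differ
after a time $s$ by at most $t|s|\varepsilon$.

\textsc{Hofstadter spectra.} Take $N=1$, $U_{n,1}=1$ and
$U_{n,2}=e^{i\omega n_1}$. For every flux $\omega$, the rescaled band lies within
Hausdorff distance $e^{-R}$ of the Hofstadter spectrum, so every gap wider than
$2e^{-R}$ is present. Multiplying $U_{n,2}$ by $\Lambda\in(0,1]$ gives the same
statement for any anisotropy, chosen independently of $\omega$.

\textsc{Wave confinement.} Consider the non-abelian cage of Ref.~\cite{Li}. Let
$\Omega$ be a finite chain of plaquettes joined at the corners $(k,k)$, and let the
two routes between consecutive corners carry $\sigma_1$ and $i\sigma_2$. Their sum
is $2|{\uparrow}\rangle\langle{\downarrow}|$. On the corners, $H_U^2$ therefore
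connects $(k,\downarrow)$ only with $(k+1,\uparrow)$, and a wave launched in either
state stays on these two corners and their neighbors. Choosing $R$ so that $Z=0$,
the physical wave stays in the span of the corresponding Wannier functions for all
time, although all pairs of sites are coupled.

\textsc{Limits of the method.} For the model (\ref{TB}), two features of the theorem
cannot be improved. A periodic array never has $Z=0$ (Proposition \ref{nogo}), and
a general U($N$) field needs asymptotically at least $N^2/2$ sites per cell
(Proposition \ref{count}).

\section{Internal degrees of freedom: hopping matrices obtained from a crossbar}
\label{crossbar}

Coordinates in this section are in units of $\ell$, and couplings are in units of
$\Delta(\ell)$. All sites other than terminals are called \emph{mediators}, and
their reference positions lie in $\mathbb Z^2$. Two mediators at unit reference
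distance form a \emph{bond}. For now only bonds are kept; all other couplings are
restored in Sec.~\ref{proof}. Both coupling laws satisfy
\begin{equation}\label{decay}
\sqrt{\frac r{r+u}}\;e^{-u/\lambda}\leq\frac{\Delta(r+u)}{\Delta(r)}
\leq e^{-u/\lambda}\qquad(r>0,\ u\geq0).
\end{equation}
For the Bessel law this follows from
$K_0(z)=e^{-z}\int_0^\infty e^{-w}[w(2z+w)]^{-1/2}dw$.

\subsection{Sliders, leads and junctions}

A mediator $(i,j)$ is even or odd according to the parity of $i+j$. At the energy
$E_0$, the wave equation at an odd site says that the amplitudes of its even
neighbors, weighted by the bonds, sum to zero. Along a uniform chain, each dimer
therefore multiplies the even amplitude by $-1$.

A \emph{slider} is an odd site with exactly two bonds, which are collinear. If it
moves a distance $u$ toward its upstream neighbor, the factor $-1$ becomes $-\rho$,
where
\begin{equation}\label{slider}
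\rho=\Delta(\ell-u)/\Delta(\ell+u).
\end{equation}
By (\ref{decay}), each $\rho\in[1/2,3/2]$ is attained by a unique $u$, which is
continuous in $\rho$ and obeys $|u|\leq(\lambda/2)|\ln\rho|<\lambda/2$. The two
bonds stay between $1/C$ and $C$. Only sliders will be displaced.

The \emph{junction} is the following set of 22 sites, drawn in $[-4,4]^2$:
\begin{equation}\label{junction}
\begin{array}{r|ccccccccc}
 &-4&-3&-2&-1&0&1&2&3&4\\ \hline
4& & & &\circ&\chi+\tau\xi& & & & \\
3& & & &-\chi-\tau\xi& & & & & \\
2& & &(1+\tau)\xi&\circ&\chi-\xi& & & & \\
1& & &\odot& &\circ& & & & \\
0&[\xi]&\circ&-\xi&\circ&\xi-\chi&\ \circ\ &-\xi&\ \circ\ &\xi\\
-1& & & &\chi& &\chi& & & \\
-2& & & &\circ&-\chi&\circ& & & \\
-3& & & & &\circ& & & & \\
-4& & & & &[\chi]& & & &
\end{array}
\end{equation}
Circles mark the 11 odd sites, and the 11 even sites are shown by their amplitudes.
The two bracketed \emph{entrances} belong to adjacent pieces. The site $\odot$ is a
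slider with upstream neighbor $(-2,0)$ and $\rho=1+\tau$, where $|\tau|\leq1/2$.
The equations at
\[
(-3,0),\ (0,-3),\ (-1,-2),\ (1,-2),\ (-1,0),\ (1,0),\ (3,0),\ (0,1),\ (-2,1),\
(-1,2),\ (-1,4),
\]
taken in this order, each determine one new amplitude and give the values shown.
At the \emph{exits} $(4,0)$ and $(0,4)$ we find
\begin{equation}\label{shear}
(\xi,\chi)\longmapsto(\xi,\ \chi+\tau\xi).
\end{equation}
For $\tau=0$ the two signals cross without mixing. Moving one site transfers a
fraction $\tau$, of either sign, from the horizontal signal to the vertical one.
This junction flows east and north, and reflections in the axes give the other
three orientations.

Junctions will be centered at the points $16p$, $p\in\mathbb Z^2$, and labeled by
$p$. A \emph{lead} joins an exit to the next junction. An eastward lead consists of
$(5,0),\dots,(12,0)$, and its last site is the next entrance. Its site $(7,0)$ is a
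slider with $\rho=\theta$, so the lead multiplies the amplitude by $\theta$. Leads
in other directions are rotated copies.

\subsection{The reference array}

First let $\Omega=\mathbb Z^2$. For $a=(n,\alpha)$ with $0\leq\alpha<M$, put
\begin{equation}
p_a=M\,(qn_1-n_2,\ n_1+qn_2)+(\alpha,\alpha),\qquad q=2R+1 .
\end{equation}
The second coordinate takes every integer value. It determines $\alpha$, and it
determines $n$ up to multiples of $(q,-1)$. Hence every horizontal line of
$\mathbb Z^2$ contains points $p_a$ at spacing $M(q^2+1)=2Q$. The same holds for
vertical lines. Define the \emph{row} and the \emph{column} of $a$ by
\[
\{p_a+(i,0):-Q<i\leq Q\},\qquad \{p_a+(0,j):-Q<j\leq Q\}.
\]
Each junction lies in exactly one row and one column.

A row flows outward, west for $i\leq0$ and east for $i\geq1$. A column flows
inward, north for $j\leq0$ and south for $j\geq1$. This orients every junction.
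Leads join consecutive junctions within each half of a row or column. The central
gaps hold the following pieces, in coordinates relative to $16p_a$:
\begin{align}
\text{source:}&\quad\{(i,0):4\leq i\leq12\}\cup\{(8,j):1\leq j\leq5\},\nonumber\\
\text{sink:}&\quad\{(0,j):5\leq j\leq11\}\cup\{(i,7):1\leq i\leq7\},\\
\text{terminal:}&\quad(15/2,\,6).\nonumber
\end{align}
The terminal is at distance $\sqrt5/2$ from the odd source site $(8,5)$ and from
the even sink site $(7,7)$. These two pairs also count as bonds. Their strength
$\eta=\Delta(\sqrt5\ell/2)/\Delta(\ell)$ satisfies, by (\ref{decay}),
\begin{equation}\label{eta}
\tfrac12e^{-(\sqrt5/2-1)\ell/\lambda}\leq\eta\leq e^{-(\sqrt5/2-1)\ell/\lambda}.
\end{equation}
Every pair of sites that is not a bond has reference distance at least $\sqrt2$.

The source and the sink each have seven odd and seven even sites, and they are also
solved one equation at a time. A unit amplitude on the terminal gives $-\eta$ at
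the two row entrances $(4,0)$ and $(12,0)$. Amplitudes $\chi_-$ and $\chi_+$ at the
column exits $(0,4)$ and $(0,12)$ give $\chi_+-\chi_-$ at $(7,7)$.

For a general $\Omega$, keep only the terminals with $n\in\Omega$, their sources
and sinks, and the junctions and leads of their rows and columns. A missing
entrance counts as amplitude zero. Each terminal accounts for at most
$22\cdot4Q+8\cdot4(Q-1)+29<120Q$ sites, which is the count in Theorem \ref{main}.

Write $d_{ab}=|p_a-p_b|_1$, and call a pair $a,b$ \emph{near} if
$|p_a-p_b|_\infty<Q$. For $a=(n,\alpha)$ and $b=(m,\beta)$,
\[
|p_a-p_b|_\infty\leq M(q+1)|n-m|_\infty+M-1,\qquad
d_{ab}\leq M(q+1)|n-m|_1+2M .
\]
The first inequality shows that $|n-m|_\infty\leq R$ implies that the pair is near.
The second gives $|\ln\theta|\,d_{ab}\leq|n-m|_1+1/2$. Since $e^{3/2}<5$, every
admissible $T$ obeys
\begin{equation}\label{half}
|T_{ab}|/10\leq\tfrac12\theta^{d_{ab}} .
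\end{equation}

\subsection{Decomposition into terminals and mediators}

With terminals listed first, the bond Hamiltonian is
\begin{equation}
h_0=\begin{pmatrix}0&\eta B\\ \eta B^\dagger&D\end{pmatrix},\qquad \|B\|_*\leq C .
\end{equation}
We use the following elementary properties of (\ref{norm}). The norm is
submultiplicative, invariant under adjoints, and no smaller than the operator norm.
By Schur's test it is bounded by the largest row or column sum of
$|O_{xy}|\theta^{-|x-y|_1/16}$. Conversely, taking $f$ to be a truncated distance
gives, for a matrix on the terminals,
\begin{equation}\label{entry}
|O_{ab}|\leq\|O\|_*\,\theta^{d_{ab}} .
\end{equation}
Let $\mathcal K$ be the set of real symmetric matrices $S$ on the terminals that
are supported on near pairs and satisfy $|S_{ab}|\leq\theta^{d_{ab}}$.

\begin{lemma}\label{circuit}
For all slider settings with $|\tau|\leq1/2$, $D$ is invertible and
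$\|D^{-1}\|_*\leq C_1Q^2$. For each $S\in\mathcal K$ there is a setting, with each
$\tau$ a fixed multiple of one entry of $S$, such that $-BD^{-1}B^\dagger=S$.
\end{lemma}

\begin{proof}
The matrix $D$ connects only sites of opposite parity. Let $A$ be its block from
even to odd sites; the other block is $A^\dagger$. Consider $A\psi=w$. Within each
piece, the even amplitudes are determined by $w$ and the incoming amplitudes, with
coefficients bounded by $C$. By (\ref{shear}), the horizontal exit of a junction
does not depend on its vertical entrance. The system is therefore solved uniquely
in four stages. We first solve the sources, then the horizontal exits and leads
going outward along each row, then the remaining junction sites and leads going
inward along each column, and finally the sinks.

If $w$ is supported on one site $y$, the signal runs along at most one row and then
along the columns that it meets, each of them once. It travels monotonically in
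each direction and gains a factor $\theta$ per lead. Hence
$|(A^{-1})_{xy}|\leq C\theta^{|x-y|_1/16}$, and this entry vanishes for
$|x-y|_\infty>16(Q+2)$. Schur's test gives $\|A^{-1}\|_*\leq CQ^2$, and the same
bound follows for $D^{-1}$.

Next, $-BD^{-1}B^\dagger=F+F^\dagger$, where $\eta F_{ba}$ is the amplitude produced
at the end of the sink of $b$ by a unit amplitude on the terminal $a$. For a near
pair, including $a=b$, the row of $a$ meets the column of $b$ in exactly one
junction. Different ordered pairs give different junctions. Call its parameter
$\tau_{ba}$, and set $\tau=0$ at all other junctions. Then $F$ is supported on near
pairs, and
\[
F_{ba}=\pm\theta^{k_{ba}}\tau_{ba},
\]
where $k_{ba}\leq d_{ab}$ is the number of leads on the route. The sign depends only
on which half of the column is met. The choice
$\tau_{ba}=\pm\theta^{-k_{ba}}S_{ba}/2$ has modulus at most $1/2$ and gives $F=S/2$.
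\end{proof}

\section{Emulation with all couplings retained}\label{proof}

We now prove Theorem \ref{main}. Fix $S\in\mathcal K$ and place the sliders as in
Lemma \ref{circuit}. All estimates are uniform in $S$ and $\Omega$. We use the
standard orthonormalization of projected trial states \cite{dC}, in the following
form.

\begin{lemma}\label{band}
Let $\mathcal H$ be self-adjoint, with $\|(z-\mathcal H)^{-1}\|_*\leq C/\gamma$ on
$|z|=\gamma$, and let $P$ be its spectral projector for $(-\gamma,\gamma)$. Let
$\Phi$ map into the domain of $\mathcal H$, with $\|\Phi\|_*\leq C$ and
$\|P-\Phi\Phi^\dagger\|<1$. Put $r=\|\mathcal H\Phi\|_*$ and
$\sigma=\|\Phi^\dagger\Phi-1\|_*+r/\gamma$. If $\sigma$ is small enough, then
$V=P\Phi(\Phi^\dagger P\Phi)^{-1/2}$ is unitary onto the range of $P$, and
\[
\|V-\Phi\|_*\leq C\sigma,\qquad
\|V^\dagger\mathcal HV-\Phi^\dagger\mathcal H\Phi\|_*\leq Cr\sigma .
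\]
\end{lemma}

\begin{proof}
Integrate
$(z-\mathcal H)^{-1}\Phi=z^{-1}\Phi+z^{-1}(z-\mathcal H)^{-1}\mathcal H\Phi$
around the circle. This gives $\|P\Phi-\Phi\|_*\leq Cr/\gamma$. Thus
$\Phi^\dagger P\Phi$ is within $C\sigma$ of the identity in the norm (\ref{norm}).
By the binomial series, so is its inverse square root. Also
$\Phi^\dagger\mathcal HP\Phi=(\mathcal H\Phi)^\dagger P\Phi$ is within
$Cr^2/\gamma$ of $\Phi^\dagger\mathcal H\Phi$, whose norm is at most $Cr$. Both
estimates follow. The map $V$ is an isometry by construction. If $\psi=P\psi$ is
orthogonal to its range, then $\Phi^\dagger\psi=0$. Hence
$\psi=(P-\Phi\Phi^\dagger)\psi$, which forces $\psi=0$.
\end{proof}

\subsection{Residual couplings}

In the model (\ref{TB}), put $W_0=1$ and $\varsigma=1$. In the model (\ref{cont}),
put $\varsigma=-1$ and let $W_0$ be the unitary map from site amplitudes onto the
lowest spectral cluster, constructed in the Appendix. In both cases define
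\begin{equation}\label{h}
h=\frac{\varsigma}{\Delta(\ell)}W_0^\dagger(H-E_0)W_0=h_0+Y .
\end{equation}
We claim that
\begin{equation}\label{Y}
\|Y\|_*\leq C\mu,\qquad \mu=e^{-(\sqrt2-1)\ell/\lambda}.
\end{equation}
A pair that is not a bond has reference distance $d\ell$ with $d\geq\sqrt2$, and
actual distance at least $d\ell-\lambda$. By (\ref{decay}), its coupling is at most
$e^{1-(d-1)\ell/\lambda}$ in units of $\Delta(\ell)$. Its weight in Schur's test is
at most $e^d$. Summing over sites proves (\ref{Y}) for the model (\ref{TB}). For
the model (\ref{cont}), Eq.~(\ref{reduction}) adds at most
$Ce^{-1.9\ell/\lambda}/\Delta(\ell)\leq C\mu$.

By (\ref{eta}), the quantities $\eta$, $\eta^2$ and $\mu/\eta^2$ decay
exponentially in $\ell/\lambda$, with rates above $0.118$, $0.236$ and $0.178$. Each
rate exceeds $1/9$, and multiplied by 34 they exceed 2, 8 and 2, respectively.
Therefore (\ref{ell}) gives
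\begin{equation}\label{small}
\eta Q^2+\eta^2Q^8+\mu\eta^{-2}Q^2\leq Ce^{-\ell_0/(9\lambda)}\delta .
\end{equation}
One sufficiently large $\ell_0$ thus meets every smallness requirement below.

\subsection{Extraction of the band}

Let $\iota$ be the inclusion of the terminals among all sites, and set
$\gamma=1/(2C_1Q^2)$. By Lemma \ref{circuit}, the spectrum of $0\oplus D$ lies in
$\{0\}\cup\{|z|\geq2\gamma\}$, and $\|(z-0\oplus D)^{-1}\|_*\leq1/\gamma$ on
$|z|=\gamma$. Moreover $\|h-0\oplus D\|_*\leq C\eta\leq\delta\gamma$. This proves
part (a) with $\Gamma=\gamma\Delta(\ell)$; in the continuum, the spectrum outside
the range of $W_0$ lies a fixed distance above $E_0$. A Neumann series gives
$\|(z-h)^{-1}\|_*\leq2/\gamma$ on the circle, and it shows that the band projector
obeys $\|P-\iota\iota^\dagger\|\leq C\eta Q^2$.

Take as trial states
\begin{equation}
\Phi_1=\begin{pmatrix}1\\-\eta D^{-1}B^\dagger\end{pmatrix},
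\qquad\text{so that}\qquad h_0\Phi_1=\eta^2\iota S .
\end{equation}
Lemma \ref{circuit} gives $\|S\|_*\leq CQ^2$. Together with (\ref{Y}), it also gives
\begin{gather*}
\|\Phi_1-\iota\|_*\leq C\eta Q^2,\qquad
\|\Phi_1^\dagger\Phi_1-1\|_*\leq C\eta^2Q^4,\\
\|h\Phi_1\|_*\leq C\eta^2Q^2,\qquad
\|\Phi_1^\dagger h\Phi_1-\eta^2S\|_*\leq C\mu .
\end{gather*}
Lemma \ref{band} applies with $\sigma\leq C\eta^2Q^4$. It yields a real map $V$,
unitary onto the band, with $\|V-\iota\|_*\leq C\eta Q^2$ and
\begin{equation}\label{err}
V^\dagger hV=\eta^2\,[S+\mathcal E(S)],\qquad
\|\mathcal E(S)\|_*\leq C(\eta^2Q^6+\mu\eta^{-2}).
\end{equation}
The map $W=W_0V$ satisfies part (c), by (\ref{small}) and (\ref{reduction}).

The choice $S=\varsigma T/10$ already gives an emulation with explicit positions
and error at most $CQ^6e^{-\ell/(6\lambda)}$ relative to $t$. The last step removes
this error on all near pairs.

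\subsection{Exact links}

Give $\mathcal K$ the topology of entrywise convergence. It is then a compact,
convex, metrizable subset of a locally convex space.

Each entry of $\mathcal E(S)$ is continuous on $\mathcal K$. Indeed, if a sequence
converges in $\mathcal K$, the position of every site converges. The operators $h$
and $D$ are uniformly bounded and converge strongly; for the continuum this is
shown in the Appendix. By the resolvent identity and the uniform bounds above,
$D^{-1}$ and $(z-h)^{-1}$ converge strongly too. So do $P$, $\Phi_1$ and
$\Phi_1^\dagger$, and so does the uniformly convergent series for
$(\Phi_1^\dagger P\Phi_1)^{-1/2}$. Hence $V^\dagger hV$ converges strongly.

Split $\mathcal E=\mathcal E_{\rm near}+\mathcal E_{\rm far}$ according to whether
a pair is near, and consider the continuous map
\begin{equation}\label{map}
S\longmapsto\varsigma T/10-\mathcal E_{\rm near}(S).
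\end{equation}
By (\ref{small}) and (\ref{err}), $\|\mathcal E\|_*\leq1/2$. Equations (\ref{half})
and (\ref{entry}) then show that (\ref{map}) sends $\mathcal K$ into itself. By the
Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex
subset of a locally convex space has a fixed point. At such a point
$S+\mathcal E(S)=\varsigma T/10+\mathcal E_{\rm far}(S)$. Since
$t=\Delta(\ell)\eta^2/10$, we obtain
\[
W^\dagger HW=E_0+t(T+Z),\qquad Z=10\varsigma\,\mathcal E_{\rm far}(S).
\]
Pairs with $|n-m|_\infty\leq R$ are near, so $Z$ vanishes on them.

Far pairs have $d_{ab}\geq Q$, and for each $a$ at most $4k$ terminals have
$d_{ab}=k$. Also $1/|\ln\theta|\leq Q$ and $\theta^Q\leq e^{-R}$. Schur's test,
(\ref{entry}) and (\ref{small}) give
\[
\|Z\|\leq10\|\mathcal E\|_*\sum_{k\geq Q}4k\theta^k
\leq C(\eta^2Q^8+\mu\eta^{-2}Q^2)\,e^{-R}\leq\delta e^{-R}.
\]
This is part (b). For $\Omega=\mathbb Z^2$, every step commutes with translations
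of $n$. If $T$ is periodic, we may therefore restrict (\ref{map}) to the matrices
in $\mathcal K$ with the same period. This gives part (d) and completes the proof.
\qed

\section{Limits of geometric emulation}\label{limits}

This section concerns the model (\ref{TB}) and applies to arbitrary planar arrays.

\subsection{The remainder in periodic arrays}

\begin{proposition}\label{nogo}
Let $H$ describe a doubly periodic array with finitely many sites per cell, and let
$T$ be a Hermitian finite-range matrix with the same period lattice. Then the Bloch
matrices $H(\mathbf k)$ and $T(\mathbf k)$ cannot share an eigenvalue at every
point of an open set.
\end{proposition}

Applied to $E_0+tT$, this shows that $Z\neq0$ in part (d) of Theorem \ref{main}.

\begin{proof}
Let $x_1,\dots,x_J$ be the sites of a cell. Up to a diagonal unitary, Poisson
summation gives
\[
H(\mathbf k)=E_0-\Delta_0+\sum_{\mathbf G}y_{\mathbf G}\,
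u_{\mathbf G}u_{\mathbf G}^\dagger,\qquad
y_{\mathbf G}=\frac{c}{[\lambda^{-2}+(\mathbf k+\mathbf G)^2]^{3/2}},\qquad
u_{\mathbf G}=(e^{i\mathbf G\cdot x_j})_{j=1}^J .
\]
Here $c>0$ and $\mathbf G$ runs over the reciprocal lattice.

The polynomial $\det[E-T(\mathbf k)]$ is monic in $E$, with trigonometric
polynomials as coefficients. After repeated factors are removed, its discriminant
$\mathcal D(\mathbf k)$ is a nonzero trigonometric polynomial. Suppose that the open
set exists, and choose $\mathbf k_0$ in it with $\mathcal D(\mathbf k_0)\neq0$. Put
$\mathbf k=\mathbf k_0+\zeta\mathbf e$, where the unit vector $\mathbf e$ is
orthogonal to no nonzero direct or reciprocal lattice vector. The distinct
eigenvalues of $T$ are analytic near $\zeta=0$, and one of them satisfies
$\det[H-E(\zeta)]\equiv0$.

Along this line $\mathcal D$ is a finite sum of exponentials with distinct real
frequencies. Its zeros, and hence the branch points of $E$, lie in a strip
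$|{\rm Im}\,\zeta|\leq c'$. The function $y_{\mathbf G}$ branches at
\[
\zeta^\pm_{\mathbf G}=-(\mathbf k_0+\mathbf G)\cdot\mathbf e
\pm i\sqrt{\lambda^{-2}+[(\mathbf k_0+\mathbf G)\cdot\mathbf e^\perp]^2}.
\]
These points are distinct and tend to infinity. Since
$y_{\mathbf G}=O(|\mathbf G|^{-3})$ on compact sets, the series can be continued
along any path that avoids them.

Call $\mathbf G$ good if $\zeta^+_{\mathbf G}$ lies outside the strip. Go from $0$
toward this point, circle it once, and return by the same path, avoiding the other
branch points and the zeros of $\mathcal D$. This changes the sign of
$y_{\mathbf G}$, while $E$ and all other terms are unchanged.

Good vectors have density one. For $w\in\mathbb C^J$, the mean of
$|u_{\mathbf G}^\dagger w|^2$ over large discs tends to $|w|^2$, because the $x_j$
are distinct modulo the lattice. The good $u_{\mathbf G}$ therefore span
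$\mathbb C^J$. Choose a basis $u_{\mathbf G_1},\dots,u_{\mathbf G_J}$ among them,
and multiply $y_{\mathbf G_j}$ by a variable $s_j$ in $\det[H-E]$. The result is
affine in each $s_j$, since each term has rank one. By the continuation just
described it vanishes on $\{\pm1\}^J$, so it vanishes identically. But the
coefficient of $s_1\cdots s_J$ is
$|\det(u_{\mathbf G_1},\dots,u_{\mathbf G_J})|^2\prod_jy_{\mathbf G_j}\neq0$, a
contradiction.
\end{proof}

\subsection{Number of sites per cell}

Let $\Omega$ be a $\nu\times\nu$ square, $\nu\geq3$. We say that $J$ sites
\emph{suffice} for a field $U$ if there is a sequence of $J$-site arrays, with
numbers $E$ and $t\neq0$ and isometries $W$ onto spectral subspaces, such that
\begin{equation}\label{suffice}
W^\dagger(H-E)W/t\to T_U,\qquad
W^\dagger\Pi_nW\to|n\rangle\langle n|\otimes1 .
\end{equation}
Here the sites of each array are partitioned into cells, and $\Pi_n$ projects on
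cell $n$. Theorem \ref{main} with $R=1$ and $\ell\to\infty$ shows that some
$J\leq2400N^2\nu^2$ suffices for every $U$.

\begin{proposition}\label{count}
If $J$ sites suffice for every {\rm U($N$)} field, then $2J+2\geq N^2\nu(\nu-2)$.
\end{proposition}

\begin{proof}
For a closed lattice path $n_1,\dots,n_k$, consider
\begin{equation}\label{loop}
{\rm tr}\prod_{j=1}^k\bigl[\Pi_{n_j}P(H-E)/t\bigr],\qquad P=WW^\dagger .
\end{equation}
By (\ref{suffice}), this tends to twice the real part of the Wilson loop of the
path.

Set the links of a spanning tree equal to the identity. A field is then a unitary
representation $\varrho$ of the free group on $(\nu-1)^2$ generators, and such
fields form a set of dimension $N^2(\nu-1)^2$. The limits of (\ref{loop}) are the
character of $\varrho\oplus\bar\varrho$. They determine $\varrho$ up to finitely
many conjugacy classes, each of dimension at most $N^2$. By Hilbert's basis theorem,
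finitely many paths separate the same pairs of fields as all paths do. The limits
for these paths thus fill a semialgebraic set of dimension at least
$N^2(\nu-1)^2-N^2=N^2\nu(\nu-2)$.

On the other hand, the numbers (\ref{loop}) depend on $2J+2$ real parameters and on
finitely many choices of partition and spectral projector. Their set of values is
definable in the real exponential field, which is o-minimal \cite{Wilkie}. In an
o-minimal structure, neither a definable map nor taking the closure increases
dimension \cite[Ch.~4]{vdD}. The set of limits therefore has dimension at most
$2J+2$.
\end{proof}

\section{Conclusion}

The positions of identical sites in a plane suffice to realize the Peierls
substitution for every static U($N$) field, and hence for every compact gauge group
in any finite-dimensional unitary representation. One reference crystal serves for
all fields with given $N$ and $R$. No coupling is discarded, and the result holds
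for the underlying Schr\"odinger equation. Finite samples are reproduced exactly.
On the infinite lattice the links are exact and the remainder is exponentially
small in $R$.

The theorem is a statement of principle. Its constants and exponents have not been
optimized, and the guaranteed bandwidth is far too small for a device with
realistic losses. The final correction to the positions is shown to exist but is
not given in closed form. A norm estimate also does not decide whether the emulated
Hofstadter spectrum is itself a Cantor set. Smaller junctions and sharper bounds on
$D^{-1}$ would be the first steps toward an experiment.

\appendix

\section{Reduction of the continuum problem}

Write $\mathcal H=H-E_0$, and let $v_x$ and $\varphi_x$ be the translates of $v$ and
$\varphi$ to the site $x$. Define $\Phi|x\rangle=\varphi_x$, and let $\hat\Delta$
have entries $\Delta(|x-y|)$ off the diagonal and zero on it. Let
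$g\in(0,\lambda^{-2}]$ be the gap above the ground state of one well. We show that,
for large $\ell$, the spectrum of $\mathcal H$ consists of a cluster within
$Ce^{-\ell/\lambda}$ of zero and a part in $[3g/4,\infty)$. We also construct a real
map $W_0$, unitary onto the spectral subspace of the cluster, with
\begin{equation}\label{reduction}
\|W_0-\Phi\|_*\leq Ce^{-0.9\ell/\lambda},\qquad
\|W_0^\dagger\mathcal HW_0+\hat\Delta\|_*\leq Ce^{-1.9\ell/\lambda}.
\end{equation}
The argument is of a standard type \cite{Carlsson,FLW,SW}. We give it because the
weighted norm is needed.

\emph{Orbitals.} The sites are at least $\ell-\lambda$ apart, and
$|\varphi|\leq Ce^{-r/\lambda}$. Hence
$|\langle\varphi_x,\varphi_y\rangle|\leq Ce^{-0.9|x-y|/\lambda}$. Also
$\mathcal H\varphi_x=\sum_{y\neq x}v_y\varphi_x$, where the $v_y$ have disjoint
supports and $\|v_y\varphi_x\|\leq Ce^{-|x-y|/\lambda}$. The weights in
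(\ref{norm}) satisfy $|\nabla f|\leq1/\ell$. Schur's test, applied for the first
bound to the Gram matrix of the weighted orbitals, gives
\begin{equation}\label{orb}
\|\Phi\|_*\leq C,\qquad \|\Phi^\dagger\Phi-1\|_*\leq Ce^{-0.9\ell/\lambda},\qquad
\|\mathcal H\Phi\|_*\leq Ce^{-\ell/\lambda}.
\end{equation}

\emph{Hopping.} For $|x|>r$, the angular average of $K_0(|\mathbf r-x|/\lambda)$ is
$K_0(|x|/\lambda)I_0(r/\lambda)$. The identity
$\varphi=-(2\pi)^{-1}K_0(|\cdot|/\lambda)*(v\varphi)$ therefore gives
$\int v\varphi I_0(r/\lambda)\,d^2r=-2\pi c_\varphi$. Using the average once more,
\[
\langle\varphi_z,v_z\varphi_x\rangle=-2\pi c_\varphi^2K_0(|z-x|/\lambda)
=-\Delta(|z-x|)\qquad(z\neq x).
\]
The other terms of $\langle\varphi_z,\mathcal H\varphi_x\rangle$ are bounded by
$C\sum_{y\neq x,z}e^{-|z-y|/\lambda}e^{-|y-x|/\lambda}$. Thus
\begin{equation}\label{hop}
\|\Phi^\dagger\mathcal H\Phi+\hat\Delta\|_*\leq Ce^{-2\ell/\lambda}.
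\end{equation}

\emph{Gap.} Choose a smooth partition $j_\infty^2+\sum_xj_x^2=1$ with gradients at
most $C/\ell$. Let $j_x=1$ within $\ell/5$ of $x$, and $j_x=0$ beyond $\ell/3$. The
IMS formula \cite[Ch.~3]{CFKS} states that
$\mathcal H=\sum j\mathcal Hj-\sum|\nabla j|^2$. For one well we have
$-\nabla^2+v_x-E_0\geq g(1-|\varphi_x\rangle\langle\varphi_x|)$. By the Gram matrix
estimate, replacing every $j_x\varphi_x$ by $\varphi_x$ costs an operator norm
exponentially small in $\ell$. Consequently
\[
\mathcal H\geq g(1-\Phi\Phi^\dagger)-C/\ell^2 .
\]
Let $\Pi$ project on the range of $\Phi$. By (\ref{orb}), $\mathcal H$ differs from
$(1-\Pi)\mathcal H(1-\Pi)$ by at most $Ce^{-\ell/\lambda}$ in norm. The latter
operator vanishes on the range of $\Pi$ and is at least $g-C/\ell^2$ on its
complement. This proves the statement about the spectrum. It also shows that the
cluster projector is within $Ce^{-0.9\ell/\lambda}$ of $\Phi\Phi^\dagger$.

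\emph{Weighted resolvent.} We follow Combes and Thomas \cite{CT}. On $|z|=g/2$, the
resolvent of $\mathcal H$ is uniformly bounded from the Sobolev space $H^{-1}$ to
$H^1$. The difference
$e^f\mathcal He^{-f}-\mathcal H=\nabla\cdot(\nabla f\,\cdot\,)
+\nabla f\cdot\nabla-|\nabla f|^2$
has norm at most $C/\ell$ from $H^1$ to $H^{-1}$. A Neumann series gives
$\|(z-\mathcal H)^{-1}\|_*\leq C$. Lemma \ref{band} with $\gamma=g/2$, together with
(\ref{orb}) and (\ref{hop}), now yields (\ref{reduction}).

\emph{Continuity.} Suppose that the position of every site converges, with all
displacements at most $\lambda/2$. The potentials are uniformly bounded and
converge locally in $L^2$, so they converge strongly as multiplication operators.
The resolvents on $|z|=g/2$ then converge strongly, and so do the contour integrals
giving the cluster projector and its product with $\mathcal H$. The maps $\Phi$ and
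$\Phi^\dagger$ converge strongly by dominated convergence. Hence
$W_0^\dagger\mathcal HW_0$ converges strongly, as used in Sec.~\ref{proof}.

\begin{thebibliography}{99}
\bibitem{HS} Y. Hern\'andez-Espinosa and E. Sadurn\'i, \emph{Tight-binding
realization of non-abelian gauge fields: singular spectra and wave confinement},
arXiv:2106.05417.
\bibitem{RS} E. Rivera-Moci\~nos and E. Sadurn\'i, \emph{Inverse lattice design and
its application to bent waveguides}, arXiv:1506.03876.
\bibitem{Yang} Y. Yang, B. Yang, G. Ma, J. Li, S. Zhang, and C. T. Chan, Science
\textbf{383}, eadf9621 (2024).
\bibitem{Marciani} M. Marciani, \emph{Translation groups for arbitrary gauge fields
in synthetic crystals with real hopping amplitudes}, arXiv:2508.08461.
\bibitem{Guba} Z. Guba, R.-J. Slager, L. K. Upreti, and T. Bzdu\v{s}ek, Nat.
Commun. \textbf{17}, 4669 (2026).
\bibitem{Dai} J. X. Dai, B. Wang, J. Chen, Y. X. Zhao, and H. Xue,
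\emph{Realization of arbitrary gauge fields via symmetry-protected zero modes},
arXiv:2608.11609.
\bibitem{MS} G. W. Milton and P. Seppecher, \emph{Realizable response matrices of
multiterminal electrical, acoustic, and elastodynamic networks at a given
frequency}, arXiv:0712.1066.
\bibitem{Carlsson} U. Carlsson, Asymptotic Anal. \textbf{3}, 189 (1990).
\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp, and M. I. Weinstein,
\emph{Honeycomb Schr\"odinger operators in the strong binding regime},
arXiv:1610.04930.
\bibitem{SW} J. Shapiro and M. I. Weinstein, \emph{Tight-binding reduction and
topological equivalence in strong magnetic fields}, arXiv:2010.12097.
\bibitem{OT} R. Oliveira and B. M. Terhal, \emph{The complexity of quantum spin
systems on a two-dimensional square lattice}, arXiv:quant-ph/0504050.
\bibitem{CMP} T. Cubitt, A. Montanaro, and S. Piddock, \emph{Universal quantum
Hamiltonians}, arXiv:1701.05182.
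\bibitem{Keil} R. Keil \emph{et al.}, \emph{Universal sign-control of coupling in
tight-binding lattices}, arXiv:1512.01158.
\bibitem{McColl} W. F. McColl, IEEE Trans. Comput. \textbf{C-30}, 223 (1981).
\bibitem{CdV} Y. Colin de Verdi\`ere, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{20},
599 (1987).
\bibitem{HC} D. Harley and M. Christandl, \emph{Analogue quantum simulation with
polylogarithmic interaction strengths by extrapolating within phases of matter},
arXiv:2605.11285.
\bibitem{Li} S. Li, Z.-Y. Xue, M. Gong, and Y. Hu, Phys. Rev. A \textbf{102},
023524 (2020).
\bibitem{dC} J. des Cloizeaux, Nucl. Phys. \textbf{20}, 321 (1960).
\bibitem{Wilkie} A. J. Wilkie, J. Am. Math. Soc. \textbf{9}, 1051 (1996).
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}
(Cambridge University Press, 1998).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon,
\emph{Schr\"odinger Operators} (Springer, 1987).
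\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973).
\end{thebibliography}

\end{document}
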